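# The walk lengths of a strongly walk-regular digraph

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the number of lengths ℓ for which a strongly connected regular digraph is strongly ℓ-walk-regular. Apart from strongly regular digraphs, an explicit periodic class, and one possible parameter set on 52 vertices, there are at most two such lengths. The bound is attained on six vertices. If the adjacency matrix is not diagonalizable, there is at most one length.

## 1. Introduction

Let Γ be a strongly connected $k$-regular digraph on $N$ vertices, without loops or multiple arcs, with adjacency matrix $A$. Let $J$ be the all-ones matrix. Following van Dam and Omidi [6], Γ is *strongly ℓ-walk-regular* if $A^\ell\in\langle I,A,J\rangle$. Put
$$S(\Gamma)=\{\ell\ge2: A^\ell\in\langle I,A,J\rangle\}.$$
If Γ is strongly regular, that is, if $2\in S(\Gamma)$, then $S(\Gamma)$ contains every $\ell\geq 2$.

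**Previous results.** The main theorem of [6] (Theorem 7.2) concerns digraphs with a nonreal eigenvalue and infinite $S(\Gamma)$. It leaves three possibilities: doubly regular tournaments, the periodic digraphs in (a) below, and a third class with four eigenvalues, whose existence is left open. It gives no bound on $|S(\Gamma)|$ when this set is finite.

For real spectra, a finite $S(\Gamma)$ has at most one element if $A$ is diagonalizable ([5], [6, Proposition 6.2]). It has at most two elements otherwise [6, Proposition 6.3], and the authors suggest that two can be replaced by one. The question of which single lengths occur for undirected graphs is studied in [8].

General results on linear recurrences also apply, because $S(\Gamma)\cup\{0,1\}$ lies in the zero set of a ternary recurrence. Finiteness alone can be extracted from the Skolem–Mahler–Lech theorem. Suppose there are three nonzero eigenvalues other than $k$, no two of which have a root of unity as ratio. Then the bound of 61 zeros due to Beukers and Schlickewei [2] gives $|S(\Gamma)|\le59$. If these three eigenvalues are the roots of a rational cubic, Beukers' bound of six zeros [1] gives $|S(\Gamma)|\le4$. See [3] for general trinomials with given roots.

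**The new result.**

**Theorem 1.** *Let Γ be a strongly connected regular digraph that is not strongly regular. Then exactly one of the following holds.*

* **(a)** *$A^{q+1}\in\langle A,J\rangle$ for some $q\ge1$. For the least such $q$, the set $S(\Gamma)$ consists of the $\ell\ge2$ with $\ell\equiv1\pmod q$ if $A$ is singular, and with $\ell\equiv0,1\pmod q$ otherwise.*
* **(b)** *$|S(\Gamma)|\le2$.*
* **(c)** *$N=52$, $k=34$, $A^3+2A^2+4A+4I=803J$, and $S(\Gamma)=\{4,6,13,52\}$.*

*If $A$ is not diagonalizable, then $|S(\Gamma)|\le1$. The bound in (b) is sharp: there is a digraph on six vertices with $S(\Gamma)=\{3,11\}$.*

In particular, the third class in [6, Theorem 7.2] is empty. The improvement suggested for nondiagonalizable digraphs holds even without assuming a real spectrum. I have not decided whether a digraph as in (c) exists.

Case (c) comes from Berstel's sequence, which starts $0,0,1$ and has characteristic polynomial
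$$B(x)=x^3-2x^2+4x-4.$$
Its zeros are exactly at $0,1,4,6,13,52$ (see [1]). Apart from this fact, we use only textbook number theory: Newton polygons, Strassman's theorem [4], and the lower bound 23 for the absolute discriminant of a cubic field.

## 2. Reduction to polynomials

Write the minimal polynomial of $A$ as $(x-k)h(x)$. By Hoffman and McAndrew [7], $h(A)=\frac{h(k)}N J$, and a polynomial in $A$ is a multiple of $J$ exactly when the polynomial is divisible by $h$. Hence $S(\Gamma)$ equals
$$S=S(h)=\{\ell\ge2:\ x^\ell\equiv E_\ell x+F_\ell \pmod h\text{ for some }E_\ell,F_\ell\}.$$
Since Γ is not strongly regular, $d=\deg h\ge3$. Every $\ell\in S$ is at least $d$. Put $(E_0,F_0)=(0,1)$ and $(E_1,F_1)=(1,0)$. For $\ell\in S\cup\{0,1\}$, each root θ of $h$ satisfies
$$|\theta|^{2\ell}=E_\ell^2|\theta|^2+2E_\ell F_\ell\operatorname{Re}\theta+F_\ell^2. \tag{1}$$
So if $E_\ell F_\ell\neq0$, roots of equal modulus are equal or complex conjugate.

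Call $h$ *periodic* if it divides some $x^{q+1}-\lambda x$ with $q\geq 1$. This is the condition in (a). Here $\lambda\ne0$ because $\operatorname{tr}A=0$, so $h$ has simple roots. Take $q$ minimal.

* If $h(0)=0$, then $\ell\in S$ exactly when $x^{\ell-1}$ is constant modulo $h/x$, that is, when $q\mid\ell-1$.
* If $h(0)\ne0$, all $d\ge3$ roots have the same modulus, so $E_\ell F_\ell=0$ for $\ell\in S$. Thus $\ell\in S$ exactly when $x^\ell$ or $x^{\ell-1}$ is constant modulo $h$, that is, when $\ell\equiv0,1\pmod q$.

This proves the description in (a).

From now on $h$ is not periodic and $S\neq\emptyset$. Then $E_\ell F_\ell\ne0$ for $\ell\in S$, and $h(0)\ne0$. Moreover,
$$x^j\text{ is not constant modulo }h\text{ for any integer }j\ne0. \tag{2}$$

Sections 3–6 prove the following statement.

**Proposition 2.** *Let $h\in\mathbb Z[x]$ be monic, not periodic, and of degree at least 3. If $h$ is an irreducible cubic, assume that the sum of its roots is $\pm1$ or $\pm2$. If $|S(h)|\ge3$, then $h(x)=B(x)$ or $h(x)=-B(-x)$.*

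## 3. Counting real zeros

**Lemma 3.** *If $h$ has a multiple root, then $|S|\le1$.*

*Proof.* Let $\theta\neq 0$ be a multiple root and let $\ell\in S$. Then $E_\ell=\ell\theta^{\ell-1}$ and $F_\ell=(1-\ell)\theta^\ell$. The second derivative of $x^\ell-E_\ell x-F_\ell$ does not vanish at θ, so the multiplicity is two. Hence $h$ has another root $\xi\theta$ with $\xi\ne0,1$, and $\xi^\ell=1+\ell(\xi-1)$. Therefore the real function
$$t\longmapsto|\xi|^{2t}-|1+t(\xi-1)|^2$$
vanishes on $S\cup\{0,1\}$. If $|\xi|\ne1$, its third derivative never vanishes. If $|\xi|=1$, it is a nonzero quadratic. In both cases it has at most three zeros. ∎

**Lemma 4.** *If $h$ has roots of three different moduli, then $|S|\le2$.*

*Proof.* By Rolle's theorem, a nonzero real combination of $s$ real exponentials has at most $s-1$ real zeros, counted with multiplicity.

Let $\theta_1,\theta_2,\theta_3$ be roots with $y_i=|\theta_i|^2$ strictly increasing, and put $Y(t)=(y_1^t,y_2^t,y_3^t)^{\mathsf T}$. Let $M$ be the matrix with rows $(y_i,2\operatorname{Re}\theta_i,1)$. By (1),
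$$Y(\ell)=M(E_\ell^2,E_\ell F_\ell,F_\ell^2)^{\mathsf T}\qquad(\ell\in S\cup\{0,1\}).$$
If $M$ were singular, a nonzero combination of three exponentials would have three zeros. So $M$ is invertible. Define a quadratic form Φ by $\Phi(Mz)=z_1z_3-z_2^2$. Then $\Phi(Y(t))$ is a combination of at most six exponentials and vanishes on $S\cup\{0,1\}$.

If $Mz$ is a standard basis vector $e_i$, the function $z_1|x|^2+2z_2\operatorname{Re}x+z_3$ vanishes at two distinct complex numbers but not identically. Completing the square shows that $z_1z_3-z_2^2<0$. Thus $\Phi(e_1),\Phi(e_3)<0$, so $\Phi(Y(t))<0$ for large $|t|$. The number of its zeros, with multiplicity, is therefore even and at most five. Hence it is at most four. ∎

For the rest of the proof of Proposition 2, let **$\ell<m<n$ be the three smallest elements of $S$**. By the two lemmas and (1), $h$ has simple roots, of exactly two different moduli. So $h$ is either a quartic without real roots or a cubic with exactly one real root.

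## 4. Valuations

Throughout, $v$ is a valuation on $\overline{\mathbb Q}$ above a prime $p$, with $v(p)=1$. Let $\sigma_p$ be the least valuation of a root of $h$. The Newton polygon of $x^\ell-E_\ell x-F_\ell$ shows that at most one root has valuation larger than $\sigma_p$.

If there is such a root, call it *exceptional* and write its valuation as $\sigma_p+\delta_p$. Otherwise put $\delta_p=0$. An exceptional root is fixed by the local Galois group, so it lies in $\mathbb Q_p$, as does the product of the other roots. Thus
$$\delta_p>0\ \Longrightarrow\ \sigma_p+\delta_p\in\mathbb Z\quad\text{and}\quad\sigma_p,\delta_p\in\tfrac1{d-1}\mathbb Z. \tag{3}$$

**Normalization.** Let $\rho=\prod_p p^{\sigma_p}$. Rename the integer polynomial $h_0$, and let $h$ now denote $\rho^{-d}h_0(\rho x)$. This does not change $S$ or (2). The roots of $h$ are algebraic integers. At $v$ they are units, except for an exceptional root, which has valuation $\delta_p$. Let $H$ be their largest modulus.

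Call a real number a *surd* if some positive power of it lies in $\mathbb Z$. Every algebraic integer in $\rho^j\mathbb Q$, $j\in\mathbb Z$, is a surd. This includes the $E_j$, the $F_j$, and all homogeneous symmetric integer polynomials in the roots. A nonzero surd has absolute value at least 1. If $X,Y$ are nonzero surds with $v(X)\le v(Y)$ for all $v$, then $|X|\le|Y|$.

Write $U_j(x,y)=(x^j-y^j)/(x-y)$. For distinct roots $\theta,\theta'$ and $i<j$ in $S\cup\{1\}$, direct substitution gives
$$E_j=U_j(\theta,\theta'),\qquad D_{ij}:=E_jF_i-E_iF_j=(\theta\theta')^iU_{j-i}(\theta,\theta'). \tag{4}$$
The number $D_{ij}$ is a surd, and it is nonzero by (2).

**Lemma 5.** *Suppose $\delta=\delta_p>0$. Let $\theta,\theta'$ be distinct non-exceptional roots, and let $i<j$ lie in $S\cup\{1\}$.*

1. *$v(E_j)=0$ and $v(U_{j-i}(\theta,\theta'))=i\delta$.*
2. *If $i\in S$ and $\delta+v(\theta/\theta'-1)>1/(p-1)$, then $g=\gcd(i-1,j-i)\ge2$ and $v((j-i)/g)=(i-1)\delta$.*

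*Proof.* Applying (4) to θ and the exceptional root gives $v(E_j)=0$ and $v(D_{ij})=i\delta$. Applying (4) to $\theta,\theta'$ completes part 1.

Put $z=\theta/\theta'$. By part 1,
$$v(z^{i-1}-1)=v(z-1)+\delta,\qquad v(z^{j-i}-1)=v(z-1)+i\delta.$$
Hence $v(z^g-1)=v(z-1)+\delta$, and in particular $g\geq 2$. Part 2 now follows from the standard identity $v(w^s-1)=v(w-1)+v(s)$, valid when $v(w-1)>1/(p-1)$. ∎

## 5. Quartics without real roots

### 5.1. Some $\delta=\delta_p$ is positive

Let $\theta_0$ be the exceptional root and $\theta_1,\theta_2,\theta_3$ the others. For $j\in S$ put $r_j=-F_j/E_j$. From $\theta_0^j=E_j(\theta_0-r_j)$ we get $v(\theta_0-r_j)=j\delta$. So $t=r_m-r_\ell$ and $t'=r_n-r_\ell$ are distinct, and both have valuation $\tau=\ell\delta\ge4/3$.

The numbers $y_i=1/(\theta_i-r_\ell)$, $i=1,2,3$, are distinct $v$-units, and
$$\theta_i^{m-\ell}=\frac{E_m}{E_\ell}(1-ty_i),\qquad \theta_i^{n-\ell}=\frac{E_n}{E_\ell}(1-t'y_i).$$
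Hence $(1-ty_i)^{n-\ell}(1-t'y_i)^{-(m-\ell)}$ does not depend on $i$. Taking $p$-adic logarithms, we see that the series
$$\sum_{j\ge1}\frac{a_j}{j}y^j,\qquad a_j=(n-\ell)t^j-(m-\ell)t'^j,$$
takes the same value at three points of the closed unit disc.

Since $t\ne t'$, the numbers $a_1,a_2$ are not both zero. For $j\ge3$,
$$a_j=U_{j-1}(t,t')\,a_2-tt'U_{j-2}(t,t')\,a_1 .$$
Also $v(j/2)\le j-2<(j-2)\tau$ and $v(j)<(j-1)\tau$. Therefore
$$v(a_j/j)>\min\{v(a_1),v(a_2/2)\}\qquad(j\ge3).$$
By Strassman's theorem, the number of zeros of a power series in the closed unit disc is at most the last index at which the valuation of a coefficient is minimal. So our series takes each value at most twice, a contradiction.

### 5.2. All $\delta_p$ vanish

The roots $\alpha,\bar\alpha,\beta,\bar\beta$ are now units, and their product is a surd. So we may take $|\alpha|=H>1$ and $|\beta|=1/H$.

*We claim that $H^4>7/5$.* Put $w=\alpha\bar\alpha/(\beta\bar\beta)=H^4$ and $y=w+1/w$. The Galois group permutes the three pairings of the roots of $h_0$, and the other two pairings give ratios of modulus one. So $y>2$ is an algebraic integer of degree at most three whose other conjugates lie in $[-2,2]$. Let $f$ be its minimal polynomial.

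Suppose $w\le7/5$, so that $y\le74/35$. Since $|f(2)|\ge1$, there are two other conjugates $y_2,y_3$, and $(2-y_2)(2-y_3)\ge35/4$. Thus $y_2,y_3<0$ and $-4<y_2+y_3\le4-\sqrt{35}$. The trace of $y$ is therefore $-1$ or $0$.

* If the trace is $-1$, then $|f(-2)|\le(2+y)(3-y)^2/4<1$, which is impossible.
* If the trace is $0$, then $f=x^3-f_1x-f_0$ with $f_1=y^2-y_2y_3\in(3,5)$. So $f_1=4$ and $f_0=y^3-4y\in(0,1)$, which is impossible.

This proves the claim.

By (4), with $s=n-m$, we have $1\le|D_{mn}|\le sH^{-(2m+s-1)}$. On the other hand, $H^{19}>4.9$ and $\log H>0.084$, so
$$H^{19+s}\ge H^{19}\,e\,s\log H>s.$$
Hence $m\le9$.

Let $c_j$ be the coefficient of $x^3$ in $x^j \bmod h$. Then $c_0=c_1=c_2=0$, $c_3=1$, and $c_j=c_{j+1}=0$ for $j\in S$. Now put $s=m-\ell$ and $r=-F_\ell/E_\ell\neq 0$. From $x^m\equiv E_\ell x^{s+1}+F_\ell x^s$ we get $c_{s+1}=rc_s$ and $c_{s+2}=rc_{s+1}$. By (2) these three terms are not all zero, so none is zero.

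Thus $s\ge3$, and $\{s,s+1,s+2\}$ is disjoint from $\{\ell,\ell+1\}$. Since $\ell\ge4$ and $\ell+s\le9$, this forces $s=3$ and $\ell=6$. Then $(c_3,\dots,c_7)=(1,r,r^2,0,0)$. These values determine the recurrence and give $h=x^4-rx^3+r^3x-r^4$. This polynomial has the real root $r$, a contradiction.

## 6. Cubics with one real root

Write $h=x^3-ax^2+bx-c$, with roots $\gamma\in\mathbb R$ and $\alpha,\bar\alpha$, where $\operatorname{Im}\alpha>0$ and $|\gamma|\ne|\alpha|$. For $j\in\mathbb Z$ let $u_j$ be the coefficient of $x^2$ in $x^j \bmod h$. Then
$$u_0=u_1=0,\quad u_2=1,\quad u_{j+3}=au_{j+2}-bu_{j+1}+cu_j,$$
so $u_{-1}=1/c$ and $u_{-2}=b/c^2$. Interpolation gives
$$u_j=\sum_{h(\theta)=0}\frac{\theta^j}{h'(\theta)}=\frac{\operatorname{Im}U_j(\alpha,\gamma)}{\operatorname{Im}\alpha}. \tag{5}$$
We have $S=\{j\ge2:u_j=0\}$, and $E_j=u_{j+1}$ for $j\in S$. By (2), $u_j=u_{j+1}=0$ only for $j=0$.

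### 6.1. Three estimates

Define nonzero numbers
$$w_r=\begin{cases}u_r&\text{if }u_r\ne0,\\ 2u_{r+1}&\text{if }u_r=0,\ r\ne0,\\ 6&\text{if }r=0.\end{cases}$$
The next lemma is a form of Skolem's method, in the spirit of the work of Delone and Nagell on cubic Thue equations.

**Lemma 6.** *Let $i<j$ lie in $S$, and let $r<i$ be an integer with $r\equiv j\pmod i$. Then $v(E_i)\le v(w_r)$ whenever $v(E_i)>0$.*

*Proof.* By Lemma 5, $\delta_p=0$. So $c$ and $F_i$ are $v$-units, and every $u_s$ with $s\in\mathbb Z$ is $v$-integral.

If $p$ is odd, then $\sigma_p\in\mathbb Z$, because $h_0$ either has a rational root or has root sum $\pm1$ or $\pm2$. As $E_i\in\rho^{1-i}\mathbb Z$, it follows that $v(E_i)\ge1$ unless $p=2$.

Write $j=r+ti$ and $\varepsilon=E_i/F_i$. From $x^j\equiv F_i^tx^r(1+\varepsilon x)^t$ we get
$$\sum_{s=0}^t\binom ts\varepsilon^su_{r+s}=0. \tag{6}$$
This proves the lemma if $u_r\ne0$. Suppose $u_r=0$. If $v(\varepsilon)<1$, then $p=2$ and $v(w_r)\ge1$. So assume $v(\varepsilon)\ge1$.

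If $r\ne0$, dividing (6) by $t\varepsilon/2$ gives
$$2u_{r+1}=-\sum_{s\ge2}\binom{t-1}{s-1}\frac{2\varepsilon^{s-1}}s\,u_{r+s}.$$
Each term on the right has valuation at least $v(\varepsilon)$, since $v(s/2)\le s-2$.

If $r=0$, then $t\ge2$, and (6) gives
$$3=-\sum_{s\ge3}\binom{t-2}{s-2}\frac{3\varepsilon^{s-2}}{\binom s2}\,u_s.$$
Again each term has valuation at least $v(\varepsilon)$, since $v\big(\binom s2/3\big)\le s-3$. ∎

**Lemma 7.** *Suppose $\kappa=|\gamma|/|\alpha|<1$ and $H^2\ge2$. Let $4\le i<j$ lie in $S$, and assume*
$$H^2\operatorname{Im}\alpha>\frac{1+\kappa^{i-2}}{1-\kappa^i}. \tag{7}$$
*Let $r$ be the least nonnegative residue of $j$ modulo $i$. Then either $r\in\{0,1\}$ and $|E_i|\le6$, or $r\in S$ and $|E_i|\le2|E_r|$.*

*Proof.* For integers $s\ge2$ the sequence $H^s+|\gamma|^s$ increases, because $H^s(H-1)>1/4\ge|\gamma|^s(1-|\gamma|)$. So for $2\le s\le i-2$, (5), (7) and (4) give
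$$|u_s|\le\frac{H^{i-2}(1+\kappa^{i-2})}{|\alpha-\gamma|\operatorname{Im}\alpha}<\frac{H^i(1-\kappa^i)}{|\alpha-\gamma|}\le|E_i|.$$
Lemma 6 therefore excludes $2\le r\le i-2$ unless $u_r=0$.

Taking $s=2$ shows $|E_i|>1$, so $v(E_i)>0$ for some $v$. There $w_{-1}=1/c$ is a unit, which excludes $r=i-1$. The bounds on $|E_i|$ now follow from Lemma 6. ∎

Finally, if $K=|\gamma|/|\alpha|>1$, apply the law of sines to the triangle with vertices $\alpha$, $\gamma$ and the real point $r=-F_n/E_n$. This gives
$$K^n=\frac{|\gamma-r|}{|\alpha-r|}\le\frac{|\alpha-\gamma|}{\operatorname{Im}\alpha}. \tag{8}$$

### 6.2. The reducible case

Suppose $h_0$ is reducible, and write $h=(x-\gamma)(x^2-Px+Q)$. Since $h_0$ has a rational root, $\sigma_p\in\mathbb Z$ when $\delta_p=0$. Together with (3), this gives $\rho^2\in\mathbb Z$. So $\gamma^2$, $P^2$, $P\gamma$ and $Q$ are integers, and $\operatorname{Im}\alpha=\frac12\sqrt{4Q-P^2}\ge\frac12$.

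If $Q=1$, then $\gamma^2>1$. For a prime $p\mid\gamma^2$, Lemma 5(1) shows that the positive integer $U_{m-\ell}(\alpha,\bar\alpha)^2$ is divisible by $p^3$. But this integer is at most $(\operatorname{Im}\alpha)^{-2}\le4$. Hence $Q\ge2$.

Let $p\mid Q$. The exceptional root is α or $\bar\alpha$, so $\delta_p=v(Q)\geq 1$ and all roots of $h_0$ lie in $\mathbb Q_p$. The ratio of the two non-exceptional roots lies in $\mathbb Z_p^\times$, so it is congruent to 1 modulo 2 if $p=2$. Thus Lemma 5(2) applies to every $p\mid Q$, and gives
$$m-\ell\ge2Q^{\ell-1}\ge2Q^2,\qquad m\ge11,\qquad n-m\ge2Q^{10}.$$

If $\gamma^2\ge Q+1$, then (8) gives $K^n\le4K\sqrt Q$, and so $(1+1/Q)^{n-1}\le16Q$. By Bernoulli's inequality the left side exceeds $2Q^9$, a contradiction.

So $\gamma^2\le Q-1$, $H^2=Q$, and $\kappa^{m-2}\le(1-1/Q)^{Q^2}\le1/16$. Also $Q\operatorname{Im}\alpha\ge3/2$. This is clear for $Q\ge3$. For $Q=2$ we have $\gamma=\pm1$, so $P\in\mathbb Z$ and $\operatorname{Im}\alpha\ge1$. Thus (7) holds for $i=m$, and Lemma 7 gives $|E_m|\le\max\{6,2|E_\ell|\}\le6|E_\ell|$. But by (4),
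$$\frac{|E_m|}{|E_\ell|}\ge H^{m-\ell}\,\frac{1-\kappa^m}{1+\kappa^\ell}\ge16\cdot\frac{15}{32}>6,$$
a contradiction.

### 6.3. The irreducible case

Write $h_0=x^3-a_0x^2+b_0x-c_0$. After replacing $h_0(x)$ by $-h_0(-x)$ if necessary, $a_0\in\{1,2\}$. So $\rho=2^\sigma$ with $0\le\sigma\le1$, and $\sigma=0$ if $a_0=1$. If $\sigma=1$, then $h$ is itself an integer polynomial with root sum 1, and we take it as $h_0$. Thus we may assume $\sigma<1$.

We will show that $(a_0,b_0,c_0)=(2,4,4)$, which also shows that this last replacement did not occur. Since $u_3=a\ne0$, we have $\ell\ge4$. As $S$ contains no two consecutive integers, $n\ge8$.

**Step 1: $\delta_p=0$ for odd $p$, and $\delta_2\le1$.**

Suppose not. By (3), some $p$ has $\delta_p>1/(p-1)$ and $p^{\delta_p}\ge2^{3/2}$. Then $H^3\ge|c|\ge2^{3/2}$. Lemma 5(2) gives $m\ge4+3\cdot2^{9/2}$ if $\ell=4$, and $m\ge5+2^7$ if $\ell\ge5$. So $H\ge\sqrt2$ and $m\ge72$.

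The discriminant Δ of $h$ is a nonzero surd, so $1/|h'(\theta)|\le2H/\sqrt{|\Delta|}\le 2H$ for each root θ. For $s\geq 0$, the numbers $u_s$ and $c^su_{-s}$ are surds, and (5) gives
$$|u_s|\le6H^{s+1},\qquad|c^su_{-s}|\le6H^{2s+1}.$$
Choose $r\equiv n\pmod m$ with $-m/3\le r<2m/3$. Since $c$ is a unit wherever $v(E_m)>0$, Lemma 6 gives
$$|E_m|\le12H^{2m/3+2}.$$

Let $L$ be the smaller of the two root moduli. The nonzero surd $(\alpha\bar\alpha-\gamma^2)|\alpha\gamma-\bar\alpha^2|^2=b^3-a^3c$ has absolute value at least 1. Hence $H^2-L^2\ge1/(4H^4)$, and
$$|E_m|\ge\frac{H^m-L^m}{2H}\ge\frac{H^{m-2}(H^2-L^2)}{2H}\ge\frac{H^{m-7}}8.$$
The two bounds give $H^{m/3-9}\le96$. But $H^{m/3-9}\ge2^{15/2}>96$, a contradiction.

**Step 2: two types remain.**

Suppose $a_0=2$ and $\delta_2>0$. The exceptional root of $h_0$ lies in $\mathbb Q_2$, and its valuation $\sigma+\delta_2\in(0,2)$ must be 1. So the sum of the other two roots of $h_0$ is divisible by 4. The corresponding roots $\theta,\theta'$ of $h$ therefore satisfy $v(\theta+\theta')>1\ge\delta_2$. Then $U_j(\theta,\theta')$ is a unit for odd $j$ and is divisible by $\theta+\theta'$ for even $j$. This contradicts $v(U_{\ell-1}(\theta,\theta'))=\delta_2$.

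If $\delta_2=0$, then $|c_0|=\rho^3$ and $\rho^2$ divides $b_0$. So one of the following holds.

* **Type I.** $|c|=1$. Either $|c_0|=1$, or $a_0=2$, $|c_0|\in\{2,4\}$ and $c_0\mid b_0$.
* **Type II.** $\rho=1$, $a_0=1$, $|c_0|=2$, and $b_0$ is odd.

**Step 3: if $K=|\gamma|/|\alpha|>1$, then $K<1.3$.**

The ratio $|c|/\sqrt{|\Delta|}$ is the same for $h$ and $h_0$, and it is at most $2/\sqrt{23}$. For $|c_0|\le2$ this follows from the discriminant bound for cubic fields. For $|c_0|=4$, let $\gamma_0=\rho\gamma$. Then $\gamma_0^2/2$ is an algebraic integer, so $\mathbb Z[\gamma_0]$ is not maximal and $|\operatorname{disc}h_0|\ge4\cdot23$.

Since $\sqrt{|\Delta|}=2|\alpha-\gamma|^2\operatorname{Im}\alpha$ and $|c|=K|\alpha|^3$, (8) gives
$$K^9\le K^{n+1}\le\frac4{\sqrt{23}}(1+K)^3.$$
This fails at $K=1.3$, and $K^9/(1+K)^3$ is increasing.

**Step 4: if $|\gamma|<|\alpha|$, then $H^2<2$.**

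Suppose $H^2\ge2$. We use $|\gamma|=|c|/H^2$ and $\operatorname{Re}\alpha=(a-\gamma)/2$.

* In Type I, $|\gamma|\le1/2$, $\kappa^2\le1/8$ and $|\operatorname{Re}\alpha|\le5/4$. So $H^2\operatorname{Im}\alpha\ge\sqrt7/2>8/7$.
* In Type II, $|\gamma|<1$ because γ is irrational. So $\kappa^2<1/2$, $|\operatorname{Re}\alpha|<1$ and $H^2\operatorname{Im}\alpha>2$.

In both types $H^2\operatorname{Im}\alpha>1/(1-\kappa^2)$, so (7) holds for every $i\ge4$.

Lemma 7 for $(\ell,m)$ gives $|E_\ell|\le6$ and $m\equiv0,1\pmod\ell$, whence $m\ge2\ell$. If $\ell=4$, then $b=a^2$, $E_4=c-a^3$ and $F_4=ac$. In that case $u_8=E_4^2\neq0$, and $u_9=aE_4(3c-a^3)\ne0$ because $3\nmid a_0$. So $m\ge10$ in all cases.

Lemma 7 for $(m,n)$ gives $|E_m|\le12$. This contradicts
$$|E_m|\ge\frac{H^{m-1}(1-\kappa^m)}{1+\kappa}\ge\frac{2^{9/2}\cdot31/32}{1+2^{-1/2}}>12.8.$$

**Step 5: a finite list.**

Let $c_0^{1/3}$ be the real cube root. Put $x_2=1.2\,c_0^{1/3}$. Put $x_1=c_0^{1/3}/2$ in Type I and $x_1=c_0/2$ in Type II. The real root $\gamma_0$ of $h_0$ has the sign of $c_0$. Since $|\gamma_0|^3/|c_0|=|\gamma/\alpha|^2$, Steps 3 and 4 show that $|x_1|<|\gamma_0|<|x_2|$.

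Let $f(x)=a_0x-x^2+c_0/x$, so that $h_0(x)/x=b_0-f(x)$. Since $\gamma_0$ is the only real root, $f(x_2)<b_0<f(x_1)$. With the congruences of Step 2, this leaves the following values. The intervals are rounded outwards.

| $(a_0,c_0)$ | interval | $b_0$ |
|---|---|---|
| $(1,1)$ | $(0.5,\,2.3)$ | $1,2$ |
| $(1,-1)$ | $(-1.9,\,1.3)$ | $-1,0,1$ |
| $(2,1)$ | $(1.7,\,2.8)$ | $2$ |
| $(2,-1)$ | $(-3.1,\,0.8)$ | $-3,-2,-1,0$ |
| $(1,2)$ | $(0.5,\,2)$ | $1$ |
| $(1,-2)$ | $(-2.5,\,0)$ | $-1$ |
| $(2,2)$ | $(2.06,\,4.1)$ | $4$ |
| $(2,-2)$ | $(-3.99,\,1.6)$ | $-2,0$ |
| $(2,4)$ | $(2.2,\,6)$ | $4$ |
| $(2,-4)$ | $(-5.4,\,2.9)$ | $-4,0$ |

We need $h_0(1)\ne0$ by irreducibility. If $c_0<0$, we need $h_0(1)>0$, since the only real root is then negative. Besides $(a_0,b_0,c_0)=(2,4,4)$, eight triples survive.

**Step 6: the eight triples.**

Let $\tilde u_j=\rho^{j-2}u_j$ be the integer sequence belonging to $h_0$.

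For $(1,-1,-2)$, the terms $\tilde u_2,\tilde u_3,\dots$ repeat the pattern $1,1,2$ modulo 4. So $S=\emptyset$.

For $(1,1,2)$, we have $\tilde u_{j+4}=\tilde u_{j+1}+2\tilde u_j$ and $(\tilde u_2,\dots,\tilde u_8)=(1,1,0,1,3,2,1)$. So $S=\{4\}$.

For each of the other six triples, the table gives an element $i\in S$, a prime $p$, and the terms $\tilde u_2,\dots,\tilde u_{i+1}$.

| $(a_0,b_0,c_0)$ | $i$ | $p$ | $\tilde u_2,\dots,\tilde u_{i+1}$ |
|---|---|---|---|
| $(1,2,1)$ | 8 | 7 | 1, 1, −1, −2, 1, 4, 0, −7 |
| $(1,0,-1)$ | 14 | 2 | 1, 1, 1, 0, −1, −2, −2, −1, 1, 3, 4, 3, 0, −4 |
| $(1,1,-1)$ | 17 | 103 | 1, 1, 0, −2, −3, −1, 4, 8, 5, −7, −20, −18, 9, 47, 56, 0, −103 |
| $(2,4,2)$ | 12 | 3 | 1, 2, 0, −6, −8, 8, 36, 24, −80, −184, 0, $2^6\cdot9$ |
| $(2,0,-2)$ | 24 | 7 | 1, 2, 4, 6, 8, 8, 4, −8, −32, −72, −128, −192, −240, −224, −64, 352, 1152, 2432, 4160, 6016, 7168, 6016, 0, $-2^{11}\cdot7$ |
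| $(2,0,-4)$ | 22 | 23 | 1, 2, 4, 4, 0, −16, −48, −96, −128, −64, 256, 1024, 2304, 3584, 3072, −3072, −20480, −53248, −94208, −106496, 0, $2^{14}\cdot23$ |

Use the residues $-2\le r\le i-3$. Here $w_{-1}=1/c$, and $w_{-2}$ equals $b/c^2$ if $b\ne 0$ and $2/c$ if $b=0$. At the listed prime, $v(w_r)<v(E_i)$ for all these $r$, with two exceptions. Both are settled at the prime 2:

* For $(2,4,2)$ and $r=8$, we have $v(w_r)=0<7/3=v(E_i)$.
* For $(2,0,-2)$ and $r=15$, we have $v(w_r)=2/3<10/3=v(E_i)$.

By Lemma 6, $S$ has no element larger than $i$. So $|S|\le2$ in every row.

Only $(2,4,4)$ remains, and Proposition 2 is proved. ∎

## 7. Proof of Theorem 1

Let $h$ again be the integer polynomial attached to Γ. Case (a) was treated in Section 2. If $A$ is not diagonalizable, then $h$ has a multiple root, since $k$ is a simple eigenvalue. So $h$ is not periodic, and Lemma 3 gives $|S(\Gamma)|\le1$.

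Suppose that $h$ is not periodic and $|S(\Gamma)|\ge3$. If $h$ is an irreducible cubic, its roots have a common multiplicity μ as eigenvalues, and $N=3\mu+1$. Write the sum of the roots as $-t$. Then $\operatorname{tr}A=0$ gives $k=t\mu$. Since $0<k<N-1$, we get $t\in\{1,2\}$. So Proposition 2 applies in every case, and it yields
$$h=x^3+2x^2+4x+4,\qquad N=3\mu+1,\qquad k=2\mu.$$

The matrix $h(A)=\frac{h(k)}NJ$ is integral, so $N\mid h(k)$. Since $3k\equiv-2\pmod N$,
$$0\equiv27h(k)\equiv-8+24-72+108=52\pmod N.$$
The roots θ of $h$ satisfy $\sum(1+\theta)^2=-5$. The complement of Γ has degree μ, so
$$0\le\operatorname{tr}(J-I-A)^2=\mu^2-5\mu.$$
Thus $N\ge16$, which forces $N=52$, $k=34$ and $h(k)/N=803$. The zeros of Berstel's sequence give $S(\Gamma)=\{4,6,13,52\}$. This is case (c). The three cases exclude one another because they give different values of $|S(\Gamma)|$.

**Sharpness.** Take vertices $1,2,3,1',2',3'$ and arcs
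$$1\to2,3;\quad 2\to1,3;\quad 3\to1',2';\quad 1'\to2',3';\quad 2'\to1',3';\quad 3'\to1,2.$$
This digraph is 2-regular and strongly connected. On vectors that are symmetric, respectively antisymmetric, under $i\leftrightarrow i'$, the matrix $A$ acts as
$$J_3-I_3,\qquad\text{respectively}\qquad\begin{pmatrix}0&1&1\\1&0&1\\-1&-1&0\end{pmatrix}.$$
The second matrix has characteristic polynomial $x^3+x+2=(x+1)(x^2-x+2)$, so this polynomial is $h$. Its roots have moduli $1$ and $\sqrt2$, so it is not periodic. Since $x^{11}\equiv23x+22\pmod h$, we obtain
$$A^3=-A-2I+2J,\qquad A^{11}=23A+22I+330J.$$
By the bound just proved, $S(\Gamma)=\{3,11\}$. ∎
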